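\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}_r^p}
\newcommand{\M}{\mathcal{M}_r^p}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The mean value formula by the divergence theorem]{The mean value formula for the variational $p$-Laplacian by the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the asymptotic mean value formula of del Teso and Lindgren from one application of the divergence theorem. The argument is the same for all $1<p<\infty$ and involves no singular integrals. We also give short proofs of their other main results. The pointwise formula in the plane, which they state for $p>p_0\approx1.117$, is obtained for every $p>1$.
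\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mean value property of harmonic functions is a consequence of the divergence theorem. In this paper we show that the same is true of its asymptotic analogue for the $p$-Laplacian,
\[
\Delta_pu=\Div(|\nabla u|^{p-2}\nabla u),\qquad 1<p<\infty .
\]
Put $J_p(t)=|t|^{p-2}t$. Del Teso and Lindgren \cite{dTL} proved that the mean of $J_p(\phi(x+y)-\phi(x))$ over a sphere or ball of radius $r$ is a fixed multiple of $r^p\Delta_p\phi(x)$, up to an error $o(r^p)$.

The natural approach is to linearize $J_p$. For $p<2$ its derivative blows up along the zero set of the integrand, and that set moves with $r$. Most of the proof in \cite{dTL} is spent on this difficulty. We avoid it by integrating $J_p$ instead of differentiating it. Up to two explicit terms and a negligible error, the integrand is the divergence of a $C^1$ vector field with negligible flux. The two terms add up to the $p$-Laplacian, with the correct constant.

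\section{Main results}

Following \cite{dTL}, we set
\begin{align*}
\I[\phi](x)&=\frac{1}{C_{d,p}r^p}\fint_{\partial B_r}J_p(\phi(x+y)-\phi(x))\dd\sigma(y),
& C_{d,p}&=\frac12\fint_{\partial B_1}|y_1|^p\dd\sigma,\\
\M[\phi](x)&=\frac{1}{D_{d,p}r^p}\fint_{B_r}J_p(\phi(x+y)-\phi(x))\dd y,
& D_{d,p}&=\frac{d\,C_{d,p}}{p+d}.
\end{align*}
The main theorem is the mean value formula \cite[Theorem 2.1]{dTL}. Its proof, in Section~\ref{sec:C2}, uses only calculus.

\begin{theorem}\label{thm:mvf}
Let $1<p<\infty$ and let $\phi$ be $C^2$ near $x\in\R^d$. If $p<2$, suppose that $\nabla\phi(x)\ne0$. Then
\[
\lim_{r\to0}\I[\phi](x)=\lim_{r\to0}\M[\phi](x)=\Delta_p\phi(x).
\]
The convergence is uniform on compact sets near which $\phi$ is $C^2$ and $\nabla\phi\neq0$.
\end{theorem}

The viscosity form of the formula, \cite[Theorem 2.2]{dTL}, follows at once. The definitions are in Section~\ref{sec:not}.

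\begin{theorem}\label{thm:visc}
Let $1<p<\infty$, let $\Omega\subset\R^d$ be open and let $f\in C(\Omega)$. The equations $-\Delta_pu=f$ and $-\I[u]=f+o_r(1)$ have the same viscosity solutions in $\Omega$. The same holds with $\M$ in place of $\I$.
\end{theorem}

We also reprove the two remaining main results of \cite{dTL}. The next theorem is \cite[Theorem 2.3]{dTL} without the restriction $p>p_0$. The authors conjectured that this restriction is unnecessary.

\begin{theorem}\label{thm:plane}
Let $1<p<\infty$, let $\Omega\subset\R^2$ be open and let $u\in C(\Omega)$. Then $u$ is a viscosity solution of $\Delta_pu=0$ if and only if $\lim_{r\to0}\I[u](x)=0$ for every $x\in\Omega$. The same holds with $\M$ in place of $\I$.
\end{theorem}

The last result is \cite[Theorem 2.5]{dTL}. Put $\partial\Omega_r=\{x\notin\Omega:\dist(x,\Omega)\le r\}$ and $\Omega_r=\Omega\cup\partial\Omega_r$.

\begin{theorem}\label{thm:dpp}
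Let $1<p<\infty$, let $\Omega\subset\R^d$ be a bounded $C^2$ domain, and let $f\in C(\overline\Omega)$ and $g\in C(\partial\Omega)$. Fix a continuous extension $G$ of $g$ to $\R^d\setminus\Omega$.
\begin{enumerate}
\item[i)] For each $r>0$ there is exactly one bounded Borel function $U_r$ on $\Omega_r$ that satisfies, at every point,
\begin{equation}\label{eq:dpp}
-\M[U_r]=f\ \text{ in }\Omega,\qquad U_r=G\ \text{ on }\partial\Omega_r.
\end{equation}
\item[ii)] As $r\to0$, $U_r$ converges uniformly on $\overline\Omega$ to the viscosity solution $u$ of
\begin{equation}\label{eq:bvp}
-\Delta_pu=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega.
\end{equation}
\end{enumerate}
\end{theorem}

\section{Related results}

An asymptotic mean value characterization of $p$-harmonic functions, based on the normalized operator, was given by Manfredi, Parviainen and Rossi \cite{MPR}. Its pointwise validity in the plane is due to Lindqvist and Manfredi \cite{LM} for $p$ below about $9.5$, and to Arroyo and Llorente \cite{AL} for all $p$. Arroyo, Calder and Parviainen \cite{ACP} showed that it can fail pointwise when $d\ge3$.

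For $p\ge2$, Theorems \ref{thm:mvf} and \ref{thm:visc} were found independently by Bucur and Squassina \cite{BSq}. Closely related expansions appear in \cite{IN,IMW,dTMO,Fo}. The proofs known to us all linearize $J_p$ and arrive at an integral of $|\nabla\phi\cdot y|^{p-2}\,y\cdot D^2\phi\,y$. The passage to the limit can be organized by dominated convergence, as in \cite{IMW}. For $p<2$ one must then still control a singular integrand and compute the moments of a singular weight. Choosing a vector field so that unwanted terms cancel is familiar from identities of Rellich--Pohozaev type, but we have not seen it used for this formula.

In \cite{dTL}, Theorem \ref{thm:dpp} is proved by the method of Barles and Souganidis \cite{BS}. See \cite{dTRR} for a recent general viscosity framework.

\section{Comments on our results}

\subsection*{Comments on Theorem \ref{thm:mvf}}
Suppose that $\phi(0)=0$ and $\nabla\phi(0)=e_1$. Then $pJ_p(\phi)$ is, to leading order, the divergence of $|\phi|^pe_1$. The normal component of this field on $\partial B_r$ is odd to leading order, but its next term is even. A linear correction of $e_1$ removes that term. This one device replaces both cases of \cite[Section 6]{dTL} and the three auxiliary lemmas used there.

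\subsection*{Comments on Theorem \ref{thm:plane}}
Like \cite{LM,AL,dTL}, we start from the hodograph series of Iwaniec and Manfredi \cite{IM} and use the symmetry of its first term. The error estimate \eqref{eq:circle} is a form of \cite[Proposition 4.1]{AL}. Two observations give the full range of $p$. The hodograph exponents are convex in the index, so the relative error is $O(r)$. And although $J_p$ is only H\"older continuous for $p<2$, Theorem \ref{thm:mvf} shows that no power of $r$ is lost after averaging.

\subsection*{Comments on Theorem \ref{thm:dpp}}
Existence is proved by the monotone iteration of \cite{dTL}. For convergence, we pass to the limit in a weak formulation, so critical points and generalized boundary conditions never arise. The ingredients are known. Nonlocal integration by parts is used as in \cite{AMRT}, and boundary estimates replace strong uniqueness as in \cite{BLM}. We take from Julin and Juutinen \cite{JJ} the idea of reaching the weak formulation through sup-convolution. For sup-convolutions of discrete solutions see, for instance, \cite{Tu}.

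\subsection*{Plan of the paper}
Section \ref{sec:not} fixes the definitions and lists the quoted results. Sections \ref{sec:C2} to \ref{sec:dpp} prove the four theorems in order. No result of \cite{dTL} is used.

\section{Notation and prerequisites}\label{sec:not}

The function $J_p$ is continuous, odd, strictly increasing and homogeneous of degree $p-1$. It is the derivative of $|t|^p/p$. In polar coordinates,
\begin{equation}\label{eq:polar}
\M[\phi](x)=\frac{p+d}{r^{p+d}}\int_0^rt^{p+d-1}\,\mathcal I_t^p[\phi](x)\dd t .
\end{equation}
Hence, if $\I[\phi](x)$ converges as $r\to0$, then $\M[\phi](x)$ converges to the same limit.

\begin{definition}\label{def:visc}
Let $u$ be lower semicontinuous in $\Omega$. A \emph{test function} at $x_0\in\Omega$ is a $C^2$ function $\varphi$ near $x_0$ with $\varphi\le u$, $\varphi(x_0)=u(x_0)$ and $\nabla\varphi(x)\ne0$ for $x\ne x_0$. We call $u$ a \emph{viscosity supersolution} of $-\Delta_pu=f$, respectively of $-\I[u]=f+o_r(1)$, if for all such $x_0$ and $\varphi$,
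\[
\limsup_{x\to x_0,\ x\neq x_0}\bigl(-\Delta_p\varphi(x)\bigr)\ge f(x_0),
\quad\text{respectively}\quad
\limsup_{x\to x_0,\ x\ne x_0}\ \limsup_{r\to0}\bigl(-\I[\varphi](x)\bigr)\ge f(x_0).
\]
Subsolutions are defined symmetrically, and a \emph{solution} is both. The definition for $\M$ is the same.
\end{definition}

\begin{remark}
The limit $r\to0$ is taken first, which is how the definition is used in \cite[Section 7]{dTL}. For $p\geq2$, Theorem \ref{thm:mvf} shows that one may equally well evaluate $\I[\varphi]$ at $x_0$. For $p<2$ one may not: if $d=1$, $p=3/2$ and $u=|x|^3$, then $\Delta_pu=\sqrt3$, while $\I[u](0)=2$.
\end{remark}

The following known facts are needed only for Theorems \ref{thm:plane} and \ref{thm:dpp}.

\smallskip\noindent
\textbf{(A)} For continuous $f$, the viscosity solutions of $-\Delta_pu=f$ are exactly the continuous weak solutions \cite{JLM,JJ}. If $f=0$, it suffices to test with functions whose gradient is nonzero at the point of contact \cite{JLM}.

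\smallskip\noindent
\textbf{(B)} Let $D$ be bounded and open, and let $v,w\in C(\overline D)\cap W^{1,p}_{\rm loc}(D)$. If $-\Delta_pv\le-\Delta_pw$ weakly in $D$ and $v\le w$ on $\partial D$, then $v\le w$ in $D$. Problem \eqref{eq:bvp} has a weak solution in $C(\overline\Omega)\cap W^{1,p}_{\rm loc}(\Omega)$. Weak solutions obey interior $C^{1,\alpha}$ estimates in terms of $\|u\|_\infty$ and $\|f\|_\infty$. See \cite{MZ,To}.

\smallskip\noindent
\textbf{(C)} (\cite{IM}; see \cite[Section 2 and Lemma 3.1]{AL}.) A $p$-harmonic function $u$ in a planar domain is $C^1$, and is smooth where $\nabla u\ne0$. Suppose that $u(0)=0$, $\nabla u(0)=0$, and $u$ is not constant near $0$. Then there are an integer $n\ge1$ and a homeomorphism $\Phi$ between neighborhoods of $0\in\mathbb C$ such that, uniformly in $\theta$ as $\rho\to0$,
\begin{align*}
\Phi(\rho e^{i\theta})&=\rho^{\lambda_{n+1}}e^{i\theta}\bigl(A+\varepsilon\bar Ae^{-2i(n+1)\theta}\bigr)+O(\rho^{\lambda_{n+2}}),\\
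u(\Phi(\rho e^{i\theta}))&=\mu\rho^{n+\lambda_{n+1}}\operatorname{Re}\bigl(Ae^{i(n+1)\theta}\bigr)+O(\rho^{n+\lambda_{n+2}}),\\
|\nabla u(\Phi(\rho e^{i\theta}))|&=2\rho^n .
\end{align*}
Here $A\neq0$, $|\varepsilon|<1$, $\mu>0$, and
\[
\lambda_k=\tfrac12\Bigl(\sqrt{4k^2(p-1)+n^2(p-2)^2}-np\Bigr).
\]

\section{The mean value formula for $C^2$-functions}\label{sec:C2}

\begin{proof}[Proof of Theorem \ref{thm:mvf}]
By \eqref{eq:polar} it suffices to treat $\I$. Take $x=0$ and $\phi(0)=0$. If $p>2$ and $\nabla\phi(0)=0$, then $\I[\phi](0)=O(r^{p-2})\to0=\Delta_p\phi(0)$. If $p=2$, adding a linear function to $\phi$ changes neither side. After rotating and multiplying $\phi$ by a constant, we may therefore assume that $\nabla\phi(0)=e_1$.

Put $H=D^2\phi(0)$ and $q=\frac12y\cdot Hy$, so that $\Delta_p\phi(0)=\tr H+(p-2)H_{11}$. By Taylor's formula,
\[
\phi=y_1+q+o(|y|^2),\qquad \nabla\phi=e_1+Hy+o(|y|),\qquad y\cdot\nabla\phi=\phi+q+o(|y|^2).
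\]
Since $J_p$ is homogeneous and uniformly continuous on bounded sets, it follows that
\[
J_p(\phi)=J_p(y_1)+o(|y|^{p-1}),\qquad |\phi|^p=|y_1|^p+pJ_p(y_1)q+o(|y|^{p+1}),
\]
the second by the mean value theorem. Consider the $C^1$ functions
\[
Z=|\phi|^p\Bigl(e_1-\frac p2Hy\Bigr),\qquad k=y\cdot Z=|\phi|^p(y_1-pq).
\]
The product rule and the expansions above give
\begin{align}
\tfrac1p\Div Z&=J_p(\phi)-\tfrac12\bigl[|y_1|^p\tr H+(p-2)J_p(y_1)(Hy)_1\bigr]+o(|y|^p),\label{eq:div}\\
k&=|y_1|^py_1+o(|y|^{p+2}),\notag\\
y\cdot\nabla k&=pJ_p(\phi)(y\cdot\nabla\phi)(y_1-pq)+|\phi|^p(y_1-2pq)=(p+1)k+o(|y|^{p+2}).\notag
\end{align}
By the divergence theorem, $\int_{B_r}\Div Z\dd y=r^{d-2}\int_{\partial B_1}k(r\omega)\dd\sigma(\omega)$. Differentiating in $r$, and using that $|y_1|^py_1$ is odd, we get
\[
\fint_{\partial B_r}\Div Z\dd\sigma=\frac1{r^2}\fint_{\partial B_r}\bigl((d-2)k+y\cdot\nabla k\bigr)\dd\sigma=o(r^p).
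\]
Now average \eqref{eq:div} over $\partial B_r$. Since $J_p(y_1)y_j$ has mean zero for $j\neq1$,
\[
\fint_{\partial B_r}J_p(\phi)\dd\sigma=\frac{\tr H+(p-2)H_{11}}2\fint_{\partial B_r}|y_1|^p\dd\sigma+o(r^p)=C_{d,p}r^p\Delta_p\phi(0)+o(r^p).
\]
The errors are controlled by bounds for $|\nabla\phi(x)|^{\pm1}$ and $|D^2\phi(x)|$ and by the modulus of continuity of $D^2\phi$. This gives the uniformity.
\end{proof}

\section{Viscosity solutions}

\begin{proof}[Proof of Theorem \ref{thm:visc}]
Let $\varphi$ be a test function at $x_0$. At each nearby $x\ne x_0$ we have $\nabla\varphi(x)\neq0$, so $\I[\varphi](x)$ and $\M[\varphi](x)$ tend to $\Delta_p\varphi(x)$ by Theorem \ref{thm:mvf}. The conditions in Definition \ref{def:visc} are therefore identical, and so are those for subsolutions.
\end{proof}

\section{The pointwise property in the plane}

We first apply Theorem \ref{thm:mvf} to $\phi(y)=y_1+|y|^2$ at $0\in\R^2$. On $\partial B_t$ this function equals $t(\cos\theta+t)$, and therefore
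\begin{equation}\label{eq:cos}
\int_0^{2\pi}J_p(\cos\theta+t)\dd\theta=-\int_0^{2\pi}J_p(\cos\theta-t)\dd\theta=O(t)\qquad\text{as }t\downarrow0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Suppose that $\I[u]\to0$ pointwise. If $\varphi$ touches $u$ from below at $x_0$ and $\nabla\varphi(x_0)\ne0$, then $\I[\varphi](x_0)\le\I[u](x_0)$. Hence $\Delta_p\varphi(x_0)\le0$ by Theorem \ref{thm:mvf}. Touching from above is symmetric, so $u$ is a solution by (A). The argument for $\M$ is the same.

Conversely, let $u$ be a solution. By \eqref{eq:polar} we need only consider $\I$. Theorem \ref{thm:mvf} covers the points where $\nabla u\neq0$, and points near which $u$ is constant are trivial. So we may assume the situation of (C). Write $N=n+1$, $\lambda=\lambda_{n+1}>0$ and $\kappa=1+n/\lambda$.

\emph{Step 1: $u$ on a small circle.} The exponent $\lambda_k$ is a convex function of $k$ and vanishes at $k=n$. Thus
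\[
\lambda_{n+2}\ge2\lambda .
\]
Since $|\varepsilon|<1$, we can write $A+\varepsilon\bar Ae^{-2iN\theta}=m(\theta)e^{i\alpha(\theta)}$, where $m>0$ and $\alpha$ are smooth real functions of period $\pi/N$. In particular $|\Phi(\rho e^{i\theta})|$ is comparable to $\rho^\lambda$, so $|\nabla u(z)|\le C|z|^{\kappa-1}$ near $0$.

Choose $\rho=(r/m(\theta))^{1/\lambda}$. Then $\Phi(\rho e^{i\theta})=re^{i(\theta+\alpha(\theta))}+O(r^2)$. By the gradient bound, the values of $u$ at these two points differ by $O(r^{\kappa+1})$. Also $\rho^{n+\lambda_{n+2}}=O(r^{\kappa+1})$. With $\theta_0=\arg A$, the second formula of (C) gives
\begin{equation}\label{eq:circle}
u\bigl(re^{i(\theta+\alpha(\theta))}\bigr)=\mu|A|\Bigl(\frac r{m(\theta)}\Bigr)^{\kappa}\bigl(\cos(N\theta+\theta_0)+b_r(\theta)\bigr),\qquad|b_r|\le Kr,
\end{equation}
for a constant $K$ and all small $r$.

\emph{Step 2: Averaging.} Substitute $s=\theta+\alpha(\theta)$, which increases by $2\pi$ when $\theta$ does. We obtain
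\[
\int_0^{2\pi}J_p(u(re^{is}))\dd s=r^{\kappa(p-1)}\int_0^{2\pi}J_p\bigl(\cos(N\theta+\theta_0)+b_r\bigr)W\dd\theta,
\]
where $W=(\mu|A|m^{-\kappa})^{p-1}(1+\alpha')$. The shift $\theta\mapsto\theta+\pi/N$ preserves $W$ and changes the sign of the cosine. So the last integral vanishes if $b_r$ is replaced by $0$. Since $J_p$ is increasing, its absolute value is therefore at most
\[
\|W\|_\infty\int_0^{2\pi}\bigl(J_p(\cos\theta+Kr)-J_p(\cos\theta-Kr)\bigr)\dd\theta,
\]
which is $O(r)$ by \eqref{eq:cos}. Hence $\I[u](0)=O(r^{\kappa(p-1)+1-p})=O(r^{n(p-1)/\lambda})\to0$.
\end{proof}

\section{Study of the dynamic programming principle}\label{sec:dpp}

Write $\partial_z^rU(x)=(U(x+rz)-U(x))/r$. Let $U$ be a locally bounded Borel function on $\R^d$, and let $\psi$ be a bounded Borel function vanishing outside $\Omega$. The change of variables $(x,z)\mapsto(x+rz,-z)$ gives
\begin{equation}\label{eq:parts}
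-\int_\Omega\M[U]\,\psi\dd x=\frac1{2D_{d,p}}\int_{\R^d}\fint_{B_1}J_p(\partial^r_zU)\,\partial^r_z\psi\dd z\dd x .
\end{equation}

\subsection{Existence and uniqueness: The proof of Theorem \ref{thm:dpp} i)}

Uniqueness follows from comparison.

\begin{proposition}\label{prop:comp}
Let $U,V$ be bounded Borel functions on $\Omega_r$. If $-\M[U]\le-\M[V]$ in $\Omega$ and $U\le V$ on $\partial\Omega_r$, then $U\le V$ in $\Omega_r$.
\end{proposition}

\begin{proof}
Extend $U$ and $V$ by zero and put $\psi=(U-V)_+$. By \eqref{eq:parts},
\[
\int_{\R^d}\fint_{B_1}\bigl(J_p(\partial_z^rU)-J_p(\partial^r_zV)\bigr)\partial^r_z\psi\dd z\dd x\le0 .
\]
The integrand is positive wherever $\partial^r_z\psi\ne0$. So for some $z\ne0$ we have $\psi(\cdot+rz)=\psi$ almost everywhere. As $\psi$ has bounded support, $U\le V$ almost everywhere. If $U(x)>V(x)$ at some $x\in\Omega$, it would follow that $\M[U](x)<\M[V](x)$, contrary to the hypothesis.
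\end{proof}

\begin{proposition}\label{prop:exist}
Problem \eqref{eq:dpp} has a bounded Borel solution $U_r$, which is continuous in $\Omega$. There is $L>0$ such that $|U_r|\le L$ for all small $r$.
\end{proposition}

\begin{proof}
We have $\M[e^{x_1}](x)=c_re^{(p-1)x_1}$, where $c_r>0$ because $e^{y_1}-1>y_1$ for $y_1\neq0$. So for suitable constants, $V=K_1-K_2e^{x_1}$ satisfies $-\M[V]\ge\|f\|_\infty$ in $\Omega$ and $V\ge\max_{\partial\Omega_r}|G|$ in $\Omega_r$. By Theorem \ref{thm:mvf}, $c_r\to p-1$, so the same $V$ serves for all small $r$.

For a bounded Borel function $U$ on $\Omega_r$, put $TU=G$ on $\partial\Omega_r$. For $x\in\Omega$, let $TU(x)$ be the unique $t$ with
\[
\fint_{B_r(x)}J_p(t-U(y))\dd y=D_{d,p}r^pf(x).
\]
The left side is continuous in $(x,t)$ and increases strictly from $-\infty$ to $\infty$ in $t$. Hence $TU$ is bounded, and continuous in $\Omega$. The map $T$ preserves order, and $-V\le T(-V)\le TV\le V$. So the iterates $T^j(-V)$ increase to a function $U_r$ with $|U_r|\le V$. By dominated convergence $TU_r=U_r$, which is \eqref{eq:dpp}.
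\end{proof}

\subsection{Convergence: The proof of Theorem \ref{thm:dpp} ii)}

\begin{lemma}\label{lem:bdry}
If $x_0\in\partial\Omega$, then $U_r(y)\to g(x_0)$ as $r\to0$ and $y\to x_0$ with $y\in\Omega_r$.
\end{lemma}

\begin{proof}
Take a ball $B_R(a)$ whose closure meets $\overline\Omega$ only at $x_0$, and put $b(x)=R^{-\gamma}-|x-a|^{-\gamma}$. Choose $\gamma>0$ with $(\gamma+1)(p-1)>d-1$. Then $\nabla b\ne0$ and $-\Delta_pb>0$ on $\overline\Omega$. By Theorem \ref{thm:mvf}, there is $c>0$ such that $-\M[b]\ge c$ in $\Omega$ for all small $r$.

Given $\eta>0$, choose $K$ so large that $K^{p-1}c\ge\|f\|_\infty$ and $|G-g(x_0)|<\eta+Kb$ on $\partial\Omega$. By continuity, the last inequality holds on $\partial\Omega_r$ for small $r$. Proposition \ref{prop:comp} then gives $|U_r-g(x_0)|\le\eta+Kb$ in $\Omega_r$. Since $b(x_0)=0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dpp} ii)]
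By (A) and (B), $u$ is the weak solution of \eqref{eq:bvp}. For $\delta>0$, let $u_\delta\ge u$ be the weak solution with $f+\delta$ in place of $f$. As $\delta\downarrow0$, these functions decrease to a limit, which is a weak solution by the interior estimates. The limit lies between $u$ and $u_1$, so it has boundary values $g$ and equals $u$. By Dini's theorem the convergence is uniform. It thus suffices to prove that, for all $\delta,\eta>0$,
\begin{equation}\label{eq:goal}
\limsup_{r\to0}\ \sup_{\overline\Omega}\,(U_r-u_\delta)\le\eta .
\end{equation}
The matching lower bound follows by changing the signs of $f$ and $G$.

\emph{Step 1: Regularization.} By Lemma \ref{lem:bdry} and compactness, we can choose $\tau>0$ with the following two properties.
\begin{itemize}
\item $f(y)\le f(x)+\delta$ whenever $x,y\in\overline\Omega$ and $|x-y|\le\tau$.
\item $U_r(y)\le u(x)+\eta$ whenever $r\le\tau$, $x\in\overline\Omega$, $\dist(x,\partial\Omega)\le\tau$, $y\in\Omega_r$ and $|x-y|\le\tau$.
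\end{itemize}
Put $\Omega'=\{x\in\Omega:\dist(x,\partial\Omega)>\tau\}$. For small $r$, define
\[
w_r(x)=\sup_{y\in\Omega_r}\Bigl(U_r(y)-\frac{2L}{\tau^2}|x-y|^2\Bigr),\qquad x\in\R^d .
\]
For $x\in\overline\Omega$ we have $w_r(x)\ge U_r(x)$, and only points with $|x-y|\le\tau$ matter in the supremum. Hence $w_r\le u+\eta\le u_\delta+\eta$ on $\overline\Omega\setminus\Omega'$.

If $x\in\Omega'$, the supremum is attained at some $y\in\Omega$ with $|x-y|\le\tau$. Then $w_r(x+h)-w_r(x)\ge U_r(y+h)-U_r(y)$ for $|h|<r$, and so
\begin{equation}\label{eq:sub}
-\M[w_r](x)\le-\M[U_r](y)=f(y)\le f(x)+\delta .
\end{equation}

\emph{Step 2: Passing to the limit.} The functions $v_r=w_r+2L\tau^{-2}|x|^2$ are convex and locally uniformly bounded, hence locally uniformly Lipschitz. So every sequence $r\to0$ has a subsequence along which $w_r\to w$ locally uniformly, with $w$ locally Lipschitz. For $r<t$, convexity gives
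\[
\frac{v_r(x)-v_r(x-tz)}t\le\partial_z^rv_r(x)\le\frac{v_r(x+tz)-v_r(x)}t .
\]
Letting $r\to0$ and then $t\to0$, we see that $\partial^r_zw_r(x)\to\nabla w(x)\cdot z$ wherever $w$ is differentiable. By rotation invariance,
\[
\fint_{B_1}J_p(\xi\cdot z)\,z\dd z=2D_{d,p}|\xi|^{p-2}\xi\qquad(\xi\in\R^d).
\]
Therefore \eqref{eq:sub}, \eqref{eq:parts} and bounded convergence yield
\[
\int|\nabla w|^{p-2}\nabla w\cdot\nabla\psi\dd x\le\int(f+\delta)\psi\dd x\qquad\text{for }0\le\psi\in C_c^\infty(\Omega').
\]
Since $w\le u_\delta+\eta$ on $\overline\Omega\setminus\Omega'$, the comparison principle in (B) extends this inequality to $\overline\Omega$. As $U_r\le w_r$ on $\overline\Omega$ and the sequence was arbitrary, \eqref{eq:goal} follows.
\end{proof}

\end{document}
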